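\documentclass[11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}

\renewcommand{\subset}{\subseteq}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\title[Embedding bipartite graphs block by block]{A Short Proof of the
Logarithmic Improvement on the Bollob\'as--Eldridge--Catlin Bound for
Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bollob\'as--Eldridge--Catlin conjecture predicts that an $n$-vertex graph
with minimum degree at least $\big(1-\frac1{\Delta+1}\big)n$ has every
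$n$-vertex graph $H$ of maximum degree at most $\Delta$ as a subgraph. Allen,
B\"ottcher, Skokan and Sudakov showed that for bipartite $H$ the number of
non-neighbours allowed at each vertex can be increased by a factor of order
$\log\Delta$, and by no more.

We give a short proof of their theorem. It applies the local lemma once to a
random bijection, and then rearranges the images within small blocks using
Hall's theorem. It also gives a stronger result: minimum degree
$\big(1-(1-o(1))\frac{\log\Delta}{\Delta}\big)n$ suffices whenever
$\Delta\le\sqrt n$. A simple construction shows that the constant $1$ cannot be
replaced by anything larger than~$4$.
\end{abstract}

\maketitle

\section{Introduction}

Which minimum degree forces an $n$-vertex graph $G$ to contain a prescribed
spanning subgraph $H$? Dirac~\cite{Dirac} answered this for Hamilton cycles,
and Hajnal and Szemer\'edi~\cite{HS} for clique factors. According to a
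conjecture of Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Catlin}, clique
factors are essentially the hardest graphs of a given maximum degree to embed:
$\delta(G)\ge\big(1-\frac1{\Delta+1}\big)n$ should suffice whenever
$\Delta(H)\le\Delta$. Sauer and Spencer~\cite{SS} proved that
$\delta(G)>\big(1-\frac1{2\Delta}\big)n$ is enough. Recently Kim and Liu proved
an asymptotic form of the conjecture (see the account in~\cite{KKZ}), and they
and Lin and Yang~\cite{LY} confirmed it for fixed $\Delta$ and large $n$.

For bipartite $H$ a smaller minimum degree suffices. Csaba~\cite{Csaba}
obtained a slight improvement on the conjectured bound, and Allen, B\"ottcher,
Skokan and Sudakov~\cite{ABSS} found the correct order of magnitude. Their main
theorem says that
\begin{equation}\label{eq:ABSS}
 \delta(G)\ge\Big(1-\frac{\log\Delta}{500\Delta}\Big)n
 \qquad\text{suffices if $n$ is large and}\qquad
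 2e^{1000}\le\Delta\le0.001n^{1/5}\,.
\end{equation}
They also showed that $\frac1{500}$ cannot be replaced by $164$. Their proof
of~\eqref{eq:ABSS} analyses a four-stage randomised algorithm, with a reservoir
and a re-embedding step. Kang, Kim and Zhang~\cite{KKZ} have since obtained a
logarithmic improvement, with a smaller constant, for a much wider class of
graphs $H$, which includes triangle-free graphs and graphs of bounded chromatic
number. They allow $\Delta\le\sqrt n$, and determine the order of the
improvement for larger $\Delta$ too. Their proof places the vertices in many
rounds while maintaining a system of weights.

The purpose of this note is to give a short proof of~\eqref{eq:ABSS}, in the
following stronger form.

\begin{theorem}[upper bound]\label{thm:upper}
 Let $e^{1000}\le\Delta\le\sqrt n$. If $G$ is an $n$-vertex graph with
 \[\delta(G)\ge\Big(1-\frac{\log\Delta-7\log\log\Delta}{\Delta}\Big)n\,,\]
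 then $G$ contains every $n$-vertex bipartite graph $H$ with
 $\Delta(H)\le\Delta$.
\end{theorem}

In this range $\log\Delta-7\log\log\Delta\ge0.95\log\Delta$, so
Theorem~\ref{thm:upper} implies~\eqref{eq:ABSS}, with $0.95$ in place of
$\frac1{500}$. We also simplify and sharpen the lower bound.

\begin{theorem}[lower bound]\label{thm:lower}
 For all integers $n>\Delta\ge2$ there are $n$-vertex graphs $G$ and $H$ such
 that $H$ is bipartite, $\Delta(H)\le\Delta$,
 \[\delta(G)\ge\Big(1-4\frac{\log\Delta}{\Delta}\Big)n-4\,,\]
 and $H$ is not a subgraph of $G$.
\end{theorem}

Since $n(\log\Delta)/\Delta\ge\log2$, this implies the lower bound
of~\cite{ABSS}.

\subsection*{Outline of the proofs}
For the lower bound we take $H$, as in~\cite{ABSS}, to be a union of random
matchings, so that any two large sets on opposite sides are joined by an edge.
The host graph in~\cite{ABSS} is built from an expander. We use the complement
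of a power of a cycle instead, and find two large sets with no edge between them
by sliding an interval around the cycle.

For the upper bound, let $X$ and $Y$ be the classes of $H$. We follow~\cite{ABSS}
in placing $X$ at random and $Y$ by Hall's theorem. The new step is to make the
matching problem \emph{local}. We cut $Y$ into blocks of size about
$\Delta/\log^2\Delta$ and take a random bijection $\phi$ from all of $V(H)$ to
$V(G)$. Call a block good if its images can be permuted among themselves so that
all edges at the block are mapped to edges of $G$. As $Y$ is independent, such
permutations of different blocks do not interfere, so we only need every block
to be good. Whether a block is good depends on the images of fewer than
$\Delta^2$ vertices, and one union bound over the possible violations of Hall's
condition shows that it fails to be good with probability at most $\Delta^{-3}$
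(Lemma~\ref{lem:main}). The local lemma then finishes the proof. There is no
partition of $G$, no reservoir, no re-embedding and no case distinction on
$\Delta$. The only results we use without proof are Hall's theorem and the local
lemma.

The ingredients have earlier sources. The local lemma for random bijections is
due to Erd\H{o}s and Spencer~\cite{ES} and Lu and Sz\'ekely~\cite{LS}, and was
applied to packing problems in~\cite{LS}. Embedding one set of vertices at a
time by a matching is familiar from random graphs~\cite{AF,BJS}. Treating one
side of a bipartite graph randomly, and using the local lemma to leave choices
for the other, is also a known approach to list colouring~\cite{ACK}. Finally,
the exponential supermartingale in Section~\ref{sec:lemma} is of the standard
kind behind Freedman's inequality~\cite{Freedman}, which is used in~\cite{ABSS}
to control common neighbourhoods.

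\subsection*{Organisation}
Section~\ref{sec:tools} contains our tools, and Section~\ref{sec:lower} the
proof of Theorem~\ref{thm:lower}. In Section~\ref{sec:upper} we deduce
Theorem~\ref{thm:upper} from Lemma~\ref{lem:main}, which is proved in
Section~\ref{sec:lemma}. We end with some remarks in Section~\ref{sec:concl}.

\section{Notation and tools}\label{sec:tools}

Logarithms are natural. A \emph{non-neighbour} of a vertex $v$ is any vertex not
adjacent to $v$, including $v$ itself. We shall use the estimates
\begin{equation}\label{eq:exp}
 e^a\le1+a+a^2\qquad\text{and}\qquad 1-a\ge e^{-a-a^2}
 \qquad\text{for $0\le a\le\tfrac12$}\,.
\end{equation}

We need Hall's theorem~\cite{Hall} in the following form. If a bipartite graph
with two parts of size $s$ has no perfect matching, then there are subsets $A$
and $B$ of the two parts with $|A|+|B|=s+1$ and no edge between them.

The next statement is the lopsided local lemma (see for example~\cite{BKP}),
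with the weight of each event taken to be twice its probability.

\begin{lemma}[local lemma~\cite{EL,ES}]\label{lem:LLL}
 Let $D$ be a graph on a finite set $\cC$ of events. Suppose that for each
 $C\in\cC$ the probabilities of $C$ and its neighbours sum to at most $\frac14$,
 and that $\Prob[C\cap\cN]\le\Prob[C]\,\Prob[\cN]$ whenever $\cN$ is an
 intersection of complements of other events of $\cC$ not adjacent to $C$. Then
 with positive probability no event of $\cC$ occurs.
\end{lemma}

We apply it through the following consequence. The first paragraph of the proof
is the argument of Lu and Sz\'ekely~\cite{LS}, included for completeness.

\begin{lemma}[local lemma for bijections]\label{lem:bij}
 Let $\phi\colon P\to Q$ be a uniformly random bijection between two sets of
 size $n$. Let $Z_1,\dots,Z_m\subset P$ be non-empty sets of size at most $b$,
 with each element of $P$ in at most $d$ of them. For each $i$, let $\cE_i$ be
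 an event determined by $\phi|_{Z_i}$ such that
 \[\Prob[\cE_i\mid\phi(z)=w]\le q\qquad\text{for all $z\in Z_i$ and $w\in Q$}\,.\]
 If $8bdq\le1$, then with positive probability no $\cE_i$ occurs.
\end{lemma}

\begin{proof}
 For an injection $f\colon Z\to Q$ with $Z\subset P$, let $C_f$ be the event
 $\phi|_Z=f$. Call two such events adjacent if their domains or their images
 intersect. Let $\cN$ be an intersection of complements of such events, none of
 which meets $C_f$ in its domain or its image. Given an injection
 $g\colon Z\to Q$, choose a permutation $\pi$ of $Q$ with $\pi f=g$ which fixes
 every point outside $f(Z)\cup g(Z)$. If $\phi\in C_f\cap\cN$, then each point at
 which $\pi\phi$ differs from $\phi$ either lies in $Z$ or is sent into $f(Z)$ by
 $\pi\phi$. Hence $\pi\phi\in C_g\cap\cN$. So
 $\Prob[C_f\cap\cN]\le\Prob[C_g\cap\cN]$, and averaging over $g$ gives
 $\Prob[C_f\cap\cN]\le\Prob[C_f]\,\Prob[\cN]$.

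 Write each $\cE_i$ as a disjoint union of events $C_f$ with domain $Z_i$, and
 let $\cC$ be the set of all these events. Since $\Prob[\cE_i]\le q$, those with
 a given point in their domain have total probability at most $dq$. Those with a
 given point $w$ in their image have total probability at most
 \[\sum_{i}\sum_{z\in Z_i}\Prob[\cE_i\text{ and }\phi(z)=w]
   \le\sum_i|Z_i|\frac qn\le dq\,.\]
 Thus any event of $\cC$ and its neighbours have total probability at most
 $2bdq\le\frac14$, and Lemma~\ref{lem:LLL} applies.
\end{proof}

\section{A lower bound construction}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Nothing from it is needed for
the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
 If the stated bound on $\delta(G)$ is not positive, let $G$ have no edges and
 $H$ have one. Otherwise $4\log\Delta<\Delta$, and in particular $\Delta\ge4$.
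 Put $h=\lceil n/2\rceil$ and $\ell=\lceil2h(\log\Delta)/\Delta\rceil$, so that
 \[4\ell-1<4n\frac{\log\Delta}{\Delta}+4<n\,.\]

 Take disjoint sets $X$ and $Y$ of sizes $\lfloor n/2\rfloor$ and $h$, and let
 $H$ be the union of $\Delta$ independent uniformly random matchings of $X$ into
 $Y$. Given $\ell$-sets $A\subset X$ and $B\subset Y$, the probability that $H$
 has no edge between them is at most
 $(1-\ell/h)^{\ell\Delta}\le\Delta^{-2\ell}$. There are at most
 $(eh/\ell)^{2\ell}<\Delta^{2\ell}$ such pairs. So we can fix $H$ with an edge
 between every such pair.

 Let $G$ be the graph on $\mathbb Z_n$ in which two vertices are adjacent if
 their cyclic distance is at least $2\ell$. Then $\delta(G)=n-(4\ell-1)$, which
 is as large as required. Suppose that $H$ is embedded in $G$, and count the
 images of $X$ in each cyclic interval of $2\ell$ vertices. The average count is
 $2\ell\lfloor n/2\rfloor/n\in(\ell-1,\ell]$, and the count changes by at most
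 one when the interval moves one step. Hence some interval contains exactly
 $\ell$ images of $X$ and $\ell$ images of $Y$. This interval is independent in
 $G$, which contradicts the choice of $H$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

In this section we deduce Theorem~\ref{thm:upper} from an estimate for a single
block. We first fix the notation and choose the blocks.

\begin{setup}\label{setup}
 Let $n$, $\Delta$, $G$ and $H$ be as in Theorem~\ref{thm:upper}, and put
 \[L=\log\Delta\ge1000\,,\qquad k=\lfloor L\rfloor\,,\qquad
   \rho=\frac{L-7\log L}{\Delta}\,.\]
 Thus each vertex of $G$ has at most $\rho n$ non-neighbours. Let $X$ and $Y$ be
 the classes of $H$, with $|Y|\ge n/2$. Partition $Y$ into \emph{blocks}
 $Y_1,\dots,Y_m$, of sizes between $\Delta/L^2$ and $2\Delta/L^2$, so that each
 vertex of $X$ has at most $k$ neighbours in each block. Let $X_i$ be the set of
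 vertices with a neighbour in $Y_i$, and let $Z_i=X_i\cup Y_i$.
\end{setup}

To see that such blocks exist, note that
\begin{equation}\label{eq:k}
 (2/L)^k\le500^{-0.999L}\le\Delta^{-6}\,.
\end{equation}
Since $|Y|\ge\Delta^2/2$, we can fix block sizes in the given range which sum to
$|Y|$. Choose a partition with these sizes uniformly at random. The probability
that a given $x\in X$ has at least $k$ neighbours in a given block $Y_i$ is at
most
\[\binom{\Delta}{k}\Big(\frac{|Y_i|}{|Y|}\Big)^k
  \le\Big(\frac{\Delta^2}{n}\cdot\frac4{L^2}\Big)^k
  \le\Big(\frac{\Delta^2}{n}\Big)^2\Delta^{-6}<n^{-2}\,,\]
using $\Delta^2\le n$ and~\eqref{eq:k}. There are at most $n^2$ pairs $(x,i)$, so
some partition is as required. We also record that
\begin{equation}\label{eq:Z}
 |Z_i|\le(\Delta+1)|Y_i|\le3\Delta^2/L^2\le3n/L^2\,.
\end{equation}

Given a bijection $\phi\colon V(H)\to V(G)$, let $F_i$ be the bipartite graph
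with parts $Y_i$ and $\phi(Y_i)$ in which $yv$ is an edge if $v$ is adjacent in
$G$ to $\phi(x)$ for every $x\in N_H(y)$. This graph is determined by
$\phi|_{Z_i}$.

\begin{lemma}[main lemma]\label{lem:main}
 Assume Setup~\ref{setup}, and let $\phi\colon V(H)\to V(G)$ be a uniformly
 random bijection. For every $i$, every $z\in Z_i$ and every $w\in V(G)$ we have
 \[\Prob\big[F_i\text{ has no perfect matching}\mid\phi(z)=w\big]
   \le\Delta^{-3}\,.\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
 Each vertex of $H$ lies in at most $\Delta$ of the sets $Z_i$.
 By~\eqref{eq:Z} and Lemma~\ref{lem:main}, we can apply Lemma~\ref{lem:bij} with
 $b=3\Delta^2/L^2$, $d=\Delta$ and $q=\Delta^{-3}$, since $8bdq=24/L^2<1$. We
 obtain a bijection $\phi$ for which every $F_i$ has a perfect matching. Map each
 $x\in X$ to $\phi(x)$, and each $y\in Y_i$ to its partner in the matching of
 $F_i$. This map is a bijection, as we only permuted images within blocks. By the
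 definition of the $F_i$, it sends each edge of $H$ to an edge of $G$.
\end{proof}

\section{The probability that a block has no perfect matching}\label{sec:lemma}

It remains to prove Lemma~\ref{lem:main}. As we reveal the images of the
vertices of $X_i$, each of them rules out some potential edges of $F_i$. We
first show that most likely none rules out more than $L^2$. When the steps are
this small, it is very unlikely that all pairs between two sets $A$ and $B$ are
ruled out, and we can afford a union bound over $A$ and $B$.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
 All probabilities are conditional on $\phi(z)=w$. Put $s=|Y_i|$,
 \[\sigma=(1+1/L)\rho\qquad\text{and}\qquad\theta=1-(1+1/L)\sigma\,.\]
 Then $\sigma\Delta\le L-7\log L+1\le L$ and
 $(1-\theta)\Delta\le L-7\log L+2\le L$. So~\eqref{eq:exp} gives
 \begin{equation}\label{eq:theta}
  \theta^\Delta\ge\exp\big(-(1-\theta)\Delta-L^2/\Delta\big)
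  \ge\frac{L^7}{e^3\Delta}\,.
 \end{equation}
 We reveal the images of the vertices of $Z_i\setminus\{z\}$ one at a time. In
 whichever order we do so, \eqref{eq:Z} shows that the next image is uniform on a
 set of at least $(1-3/L^2)n$ vertices. Given the past, it is therefore a
 non-neighbour of any specified vertex with probability at most
 $\rho/(1-3/L^2)\le\sigma$.

 \medskip\noindent\textbf{Step 1: heavy vertices.}
 Call a vertex of $G$ \emph{heavy} if it has more than $k$ non-neighbours in
 $\phi(Y_i)$. If $x\in X_i$ and $\phi(x)$ is heavy, then some $k$ vertices of
 $Y_i\setminus\{z\}$ are mapped to non-neighbours of $\phi(x)$. Revealing
 $\phi(x)$ first, we see from~\eqref{eq:k} that this has probability at most
 $\binom sk\sigma^k\le(2/L)^k\le\Delta^{-6}$. As $|X_i|\le\Delta^2$, the
 probability that $\phi(X_i)$ contains a heavy vertex is at most $\Delta^{-4}$.

 \medskip\noindent\textbf{Step 2: one pair of sets.}
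 Now condition also on $\phi|_{Y_i}$, which determines the heavy vertices. Fix
 $A\subset Y_i$ and $B\subset\phi(Y_i)$ with $|A|+|B|=s+1$, and let
 $j=\min\{|A|,|B|\}\ge1$. Say that $x\in X_i$ \emph{destroys} the pair
 $(y,v)\in A\times B$ if
 \[xy\in E(H)\,,\qquad\phi(x)v\notin E(G)\,,\qquad
   \text{and $\phi(x)$ is not heavy}\,.\]
 By the choice of the blocks, each $x$ destroys at most $k^2\le L^2$ pairs. We
 claim that
 \begin{equation}\label{eq:claim}
  \Prob\big[\text{every pair in $A\times B$ is destroyed}\big]
  \le\Delta^{-12j}\,.
 \end{equation}

 Reveal the images of $X_i\setminus\{z\}=\{x_1,\dots,x_r\}$ in order. For
 $0\le t\le r$, let $S_t$ be the set of pairs in $A\times B$ destroyed by none of
 $z,x_1,\dots,x_t$ (if $z\in Y_i$, it destroys nothing). Let $d_t(y)$ be the
 number of neighbours of $y$ among $x_{t+1},\dots,x_r$, and put
 \[W_t=\sum_{(y,v)\in S_t}\theta^{d_t(y)}\,.\]
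 We show that $e^{-\lambda W_t}$ is a supermartingale, where $\lambda=L^{-3}$.
 Condition on the images revealed before $\phi(x_t)$. Let $M$ be the sum of
 $\theta^{d_t(y)}$ over the pairs $(y,v)\in S_{t-1}$ with $x_ty\in E(H)$, which is
 already determined. Let $J$ be the same sum over those of these pairs that $x_t$
 destroys. Then
 \[W_t=W_{t-1}+(1-\theta)M-J\,,\qquad0\le\lambda J\le1/L\,,\qquad
   \Exp[J]\le\sigma M\,.\]
 By~\eqref{eq:exp} we have $e^{\lambda J}\le1+(1+1/L)\lambda J$, and hence
 \[\Exp\big[e^{\lambda J}\big]\le1+\lambda(1-\theta)M
   \le e^{\lambda(1-\theta)M}\,.\]
 This says that $\Exp[e^{-\lambda W_t}]\le e^{-\lambda W_{t-1}}$, as desired.

 If every pair is destroyed then $W_r=0$, so the probability in~\eqref{eq:claim}
 is at most $\Exp[e^{-\lambda W_r}]\le e^{-\lambda W_0}$. We have
 $|S_0|\ge|A||B|-L^2\ge js/2-L^2\ge js/4$. Thus~\eqref{eq:theta} gives
 \[\lambda W_0\ge\lambda\theta^\Delta|S_0|
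   \ge\frac1{L^3}\cdot\frac{L^7}{e^3\Delta}\cdot\frac{j\Delta}{4L^2}
   =\frac{jL^2}{4e^3}\ge12jL\,,\]
 which proves~\eqref{eq:claim}.

 \medskip\noindent\textbf{Step 3: Hall's condition.}
 Suppose that $F_i$ has no perfect matching and $\phi(X_i)$ contains no heavy
 vertex. By Hall's theorem, there are $A$ and $B$ as in Step~2 with no edge of
 $F_i$ between them, and then every pair in $A\times B$ is destroyed. For a given
 $j$ there are at most $2\binom sj\binom s{j-1}\le\Delta^{2j}$ choices of $(A,B)$.
 Since~\eqref{eq:claim} holds for every value of $\phi|_{Y_i}$, the probability
 that $F_i$ has no perfect matching is at most
 \[\Delta^{-4}+\sum_{j\ge1}\Delta^{2j}\Delta^{-12j}\le\Delta^{-3}\,.\qedhere\]
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Let $\Delta\to\infty$ with $\Delta\le\sqrt n$. By Theorems~\ref{thm:upper}
and~\ref{thm:lower}, the minimum degree that forces all spanning bipartite graphs
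of maximum degree at most $\Delta$ is $\big(1-c\frac{\log\Delta}{\Delta}\big)n$
with $1-o(1)\le c\le4+o(1)$. It is natural to ask whether $c$ tends to a limit,
and if so, to which.

Going beyond $c=1$ would require a less uniform placement of $X$. Indeed, if $G$
is complete multipartite with classes of size $cn(\log\Delta)/\Delta$ for a fixed
$c>1$, then a random set of $\Delta$ vertices almost always meets every class,
and so has no common neighbour.

Our argument uses that both classes of $H$ are independent, and it does not
recover the more general results of Kang, Kim and Zhang~\cite{KKZ}. We do not
know whether these have a similarly short proof, or whether the constant
$1-o(1)$ is valid for all triangle-free graphs $H$.

\end{document}
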